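\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Constant mean curvature graphs over convex sets]{Solvability thresholds for constant mean curvature graphs over convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a bounded convex set $\Om\subset\R^n$ carries a graph of constant mean curvature $H$ with zero boundary values. L\'opez posed the problem of solving this Dirichlet problem in the plane under the bounds on area, perimeter or diameter which are sharp for discs. We show that this is impossible, even if all three bounds hold. In the positive direction, we prove a sharp height estimate and deduce that $H^2|\Om|\le 3\pi/4$ is sufficient, where the constant previously known was $\pi/2$. In every dimension, the optimal thresholds are attained by convex sets on which the solution has unbounded gradient. Their ratio to the threshold for balls is of exact order $n^{-1/2}$.
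\end{abstract}
\maketitle

\noindent Mathematics Subject Classification (2020): 35J93, 53A10, 49Q10, 35B50.

\section{Introduction}

Let $n\ge2$ and $H>0$, and let $\Om$ be a bounded, open subset of $\R^n$. A graph over $\Om$ which has mean curvature $H$ and spans $\partial\Om$ is given by a solution $u\in C^2(\Om)\cap C^0(\ov\Om)$ of
\begin{equation}\label{D}
\begin{cases}
\M u:=\dv\dfrac{\nabla u}{\sqrt{1+|\nabla u|^2}}=-nH&\text{in }\Om,\\[2mm]
u=0&\text{on }\partial\Om.
\end{cases}
\end{equation}
There is at most one solution. On a ball of radius $R$ it exists if and only if $HR\le1$, and its graph is a spherical cap.

Serrin \cite{Se1} characterised solvability for arbitrary boundary values by a lower bound on the mean curvature of $\partial\Om$. For zero boundary values and convex $\Om$, it is enough that $\Om$ be small. In the plane, L\'opez and Montiel \cite{LM} proved existence if the perimeter satisfies $HL(\Om)<\sqrt3\,\pi$. Montiel \cite{Mo} obtained a condition on the area from a height estimate, and L\'opez \cite{Lo1} improved it to $H^2|\Om|<\pi/2$. We refer to \cite{Lo3} for an account of the subject.

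None of these conditions is sharp for discs. In his recent list of open problems, L\'opez \cite[Problem 4.1]{Lo4} asks for a solution of \eqref{D} on every bounded convex planar domain which satisfies one of
\begin{equation}\label{conj}
H^2|\Om|<\pi,\qquad HL(\Om)<2\pi,\qquad H\diam(\Om)<2.
\end{equation}
(The second condition is printed there as $LH^2<2\pi$. The two forms agree for $H=1$.) In other words, the disc is expected to be the worst convex set of a given size.

The purpose of this paper is to settle this problem in the negative, and to describe the thresholds which replace \eqref{conj}. Our first result disposes of the three conditions at once: solvability is lost when a thin segment is cut off the unit disc $B_1$.

\begin{theorem}[Non-existence on cut discs]\label{th_cut}
Let $n=2$. For every sufficiently small $\delta>0$ there exists $H_\delta<1$ such that \eqref{D} has no solution on
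$$\Om_\delta=\{(x,y)\in B_1:\ y<1-\delta\}$$
for any $H>H_\delta$. Moreover, there is a smooth, uniformly convex set $\Om$ with $\ov\Om\subset B_1$ on which \eqref{D} has no solution for $H=1$. This set satisfies all three inequalities in \eqref{conj}.
\end{theorem}

A related effect is known for the torsion problem, which is the linearisation of \eqref{D} at $H=0$. Van den Berg, Bucur and Nahon \cite{BBN} showed that cutting a ball by a suitable hyperplane raises the maximum of the gradient of the torsion function. For \eqref{D}, we prove that the cut forces the surface to lean out over the chord.

Our existence result rests on the following estimate, in which equality holds for discs.

\begin{theorem}[Sharp height estimate]\label{th_height}
Let $\Om\subset\R^2$ be bounded, open and simply connected, with $H^2|\Om|\le\pi$. If $u$ solves \eqref{D}, then
$$H\max_{\ov\Om}u\le1-\sqrt{1-H^2|\Om|/\pi}.$$
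\end{theorem}

Estimates of this kind go back to Talenti \cite{Ta} and, for constant mean curvature, to Montiel \cite{Mo}. The usual symmetrisation argument relies on a convexity inequality which holds only for $H^2|\Om|\le\frac{3-\sqrt5}{2}\pi$ (see the proof of Lemma \ref{lem_talenti}). To cover the whole range, we apply an isoperimetric inequality in a metric of curvature $4H^2$ attached to the solution.

\begin{theorem}\label{th_exist}
Let $\Om\subset\R^2$ be bounded, open and convex. If $H^2|\Om|\le3\pi/4$, then \eqref{D} has a Lipschitz solution.
\end{theorem}

By the isoperimetric inequality, Theorem \ref{th_exist} also contains the perimeter condition of \cite{LM}.

We finally turn to the optimal constants, in any dimension. Let $G(\Om)$ be one of the following: the radius of the ball with the same volume as $\Om$, the radius of the ball with the same perimeter, half the diameter, or the circumradius. We call a bounded, open, convex set \emph{critical} if \eqref{D} with $H=1$ has a solution on it whose gradient is unbounded. For a fixed smooth domain, the blow-up of the gradient at the largest admissible $H$ was studied by McCuan \cite{Mc}.

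\begin{theorem}\label{th_opt}
Let $n\ge2$, and let $c_G$ be the infimum of $G(\Om)$ over all bounded, open, convex sets $\Om\subset\R^n$ on which \eqref{D} has no solution for $H=1$.
\begin{enumerate}
\item[1.] If $\Om$ is bounded, open and convex and $HG(\Om)\le c_G$, then \eqref{D} has a solution. It is Lipschitz if $HG(\Om)<c_G$.
\item[2.] We have $c_G=\min\{G(\Om):\Om\text{ is critical}\}$.
\item[3.] Put $\gamma_3=\gamma_4=3/5$, and $\gamma_n=\sqrt{2n-1}/n$ for all other $n$. Then
$$\gamma_n<c_G<\min\big\{1,\sqrt{5/n}\big\}.$$
\item[4.] If $n=2$ and $G(\Om)=\sqrt{|\Om|/\pi}$, then $\frac34<c_G^2<\sqrt{7/8}$.
\end{enumerate}
\end{theorem}

Thus the best constant in the area condition lies between $0.75\pi$ and $0.9355\pi$. In high dimension, the value $c_G=1$ predicted by balls is too large by a factor of order $\sqrt n$. We do not obtain the exact value of $c_G$.

\bigbreak
\textbf{Organisation of the paper.} Section \ref{sec_prel} contains notation and a compactness lemma. In Section \ref{sec_cut} we give a criterion for non-existence and prove Theorem \ref{th_cut}. The height estimates are proved in Section \ref{sec_height}. In Section \ref{sec_crit} we analyse solutions with large gradient and deduce Theorem \ref{th_exist}. Theorem \ref{th_opt} is proved in Section \ref{sec_opt}, and Section \ref{sec_rem} contains some remarks and open problems.

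\section{Preliminaries}\label{sec_prel}

We write $\K_n$ for the class of non-empty, bounded, open, convex subsets of $\R^n$. Convergence in $\K_n$ means Hausdorff convergence of the closures. The volume of the unit ball is $\beta_n$, and $R(\Om)=(|\Om|/\beta_n)^{1/n}$.

Each of the four functionals $G$ is continuous on $\K_n$, monotone under inclusion, invariant under rigid motions and homogeneous of degree one. Moreover $G(B_1)=1$, and $G\ge R$ by the isoperimetric and isodiametric inequalities.

If $u$ solves \eqref{D} on $\Om$, then $Hu(\cdot/H)$ solves it on $H\Om$ with mean curvature $1$. Solutions are smooth in $\Om$, and we extend them by $0$ to $\R^n$. Mean curvature is the average of the principal curvatures, with the sign for which the boundary of the unit ball has mean curvature $1$.

We use two classical facts.
\begin{itemize}
\item[(a)] \emph{Comparison} \cite[Theorems 10.1 and 3.5]{GT}. Let $U$ be bounded and open, and let $v,w\in C^2(U)\cap C^0(\ov U)$ satisfy $\M v\ge\M w$ in $U$ and $v\le w$ on $\partial U$. Then $v\le w$ in $U$. If $U$ is connected and equality holds at a point of $U$, then $v\equiv w$.
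\item[(b)] \emph{Leray--Schauder} \cite[Theorem 13.8]{GT}. Let $\Om$ be smooth and bounded. Suppose that the solutions in $C^2(\ov\Om)$ of \eqref{D} with $H\in(0,1]$ have uniformly bounded gradients. Then \eqref{D} has a solution for $H=1$.
\end{itemize}

By (a), solutions are nonnegative. The function $w=\frac H2(\rho^2-|x-p|^2)$ satisfies $\M w\ge-nH$. Hence, for a solution $u$ of \eqref{D},
\begin{equation}\label{parab}
u(x)\ge\tfrac H2\big(\rho^2-|x-p|^2\big)\qquad\text{whenever }B_\rho(p)\subset\Om.
\end{equation}

The first assertion below is Serrin's estimate \cite{Se2}.

\begin{lemma}\label{lem_closed}
\begin{enumerate}
\item[1.] If $u$ solves \eqref{D}, then $Hu\sqrt{1+|\nabla u|^2}\le1$ in $\Om$. In particular $u\le1/H$, and $u^2$ is $(2/H)$-Lipschitz on $\R^n$.
\item[2.] Let $\Om_j\to\Om$ in $\K_n$ and $H_j\to H>0$. If $u_j$ solves \eqref{D} for $(\Om_j,H_j)$, then a subsequence converges uniformly on $\R^n$ to a solution for $(\Om,H)$.
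\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\nu=(1+|\nabla u|^2)^{-1/2}$, and let $A$ be the second fundamental form of the graph $\Sigma$. We have $\Delta_\Sigma u=-nH\nu$ and $\Delta_\Sigma\nu=-|A|^2\nu$, so that
$$\Delta_\Sigma(Hu-\nu)=(|A|^2-nH^2)\nu\ge0.$$
The maximum principle gives $Hu-\nu\le H\eps$ on the compact set $\{u\ge\eps\}$. Now let $\eps\to0$.

2. By item 1, a subsequence converges uniformly to a continuous function $u$ which vanishes outside $\Om$. On a compact subset of $\Om$, \eqref{parab} bounds $u_j$ away from $0$ for large $j$, and item 1 then bounds $|\nabla u_j|$. The interior estimates for uniformly elliptic equations \cite[Theorems 13.1 and 6.2]{GT} give convergence in $C^2_{\rm loc}(\Om)$.
\end{proof}

\section{Non-existence on cut domains}\label{sec_cut}

\noindent{\bf A criterion for non-existence.}
By a \emph{depth function} we mean an affine function $t:\R^n\to\R$ with $|\nabla t|=1$.

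\begin{definition}
Let $t$ be a depth function, let $\om\subset\{t>0\}$ be bounded and open, and let $H_0\ge0$. A function $v\in C^2(\om)\cap C^0(\ov\om)$ is a vertical $H_0$-subsolution if
$$v>0\ \text{ and }\ \M v\ge-nH_0\ \text{ in }\om,\qquad v=0\ \text{ on }\partial\om,\qquad\sup_\om\frac vt=+\infty.$$
\end{definition}

\begin{proposition}\label{prop_obs}
Let $v$ be a vertical $H_0$-subsolution on $\om$, and let $D\in\K_n$ contain $\ov\om$. Then \eqref{D} has no solution on $\Om=D\cap\{t>0\}$ for any $H>H_0$.
\end{proposition}

\begin{proof}
We may assume that $t=x_n$. Suppose that $u$ is a solution. We shall tilt the subgraph of $v$ inside that of $u$ until it crosses the hyperplane $\{x_n=0\}$.

Choose $\rho>0$ with $\ov\om+B_{3\rho}\subset D$, and put $U=(\ov\om+B_\rho)\cap\{x_n>0\}$. For $x\in U$, the ball of radius $\rho$ centred at $x+(\rho-x_n)^+e_n$ lies in $\Om$. By \eqref{parab}, $u(x)\ge\frac{H\rho}2\min\{x_n,\rho\}$. We can therefore fix $\sigma\in(0,\pi/2)$ so small that
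\begin{equation}\label{sigma}
u>x_n\tan\sigma\ \text{ in }U,\qquad(1-\cos\sigma)\sup_Dx_n<\rho/2.
\end{equation}
Since $v/x_n$ is unbounded, there are $p\in\om$ and $\eta\in(0,\rho/2)$ with
\begin{equation}\label{over}
(p_n+\eta)\cos\sigma<v(p)\sin\sigma.
\end{equation}

In $\R^{n+1}$ consider the open set $E=\{(x,z):x\in\Om,\ z<u(x)\}$ and the compact set
$$F=\{(x+\eta e_n,z):\ x\in\ov\om,\ 0\le z\le v(x)\},$$
with base $F_0=F\cap\{z=0\}$. Let $T_s$ be the rotation
$$T_s(x',x_n,z)=(x',\ x_n\cos s-z\sin s,\ x_n\sin s+z\cos s).$$
The function $u$ has a positive minimum on $\ov\om+\eta e_n$, so (a) gives $F\subset E$. By \eqref{sigma}, $T_sF_0\subset E$ for all $s\in[0,\sigma]$. By \eqref{over}, $T_\sigma F\not\subset E$.

Let $s\in(0,\sigma]$ be the least angle for which $T_sF\not\subset E$. Then $T_sF\subset\ov E$, and there is a point $P\in\partial(T_sF)\cap\partial E$. As $P\notin T_sF_0$, it lies on the image of the graph of $v$ over $\om$. The last coordinate of $P$ is at least $\eta\sin s>0$, and $u=0$ on $\partial\Om$. Hence $P$ also lies on the graph of $u$ over $\Om$.

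Thus both boundaries are of class $C^2$ near $P$, and $T_sF$ touches $\partial E$ from the inside there. The mean curvature of $\partial(T_sF)$ at $P$ is therefore at least $H$. This is a contradiction, because it is at most $H_0$.
\end{proof}

\smallskip
\noindent{\bf A vertical subsolution inside the disc.}
We make two small dents in the unit sphere near its equator, using a planar dipole. A lower order term keeps the mean curvature below $1$.

\begin{proof}[Proof of Theorem \ref{th_cut}]
We write $X=(x,y,z)$ and $\zeta=(x,z)$, and work in $\{z\ge0\}$. Throughout, $a>0$ is sufficiently small and $\eps=a^3/4$. Put
$$r=\sqrt{x^2+(z+a)^2},\qquad P=\frac{z+a}{r^2},\qquad\phi=\eps(P-30r),\qquad\Psi=|\zeta|^2+2\phi.$$
These are functions of $\zeta$ only. We have $r\ge\max\{a,|\zeta|\}$. The function $P$ is harmonic, and
\begin{equation}\label{dip}
0<P\le r^{-1},\qquad|\nabla P|=r^{-2},\qquad\|\nabla^2P\|=2r^{-3},
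\end{equation}
where the last norm is the operator norm. On $\{\Psi\le1\}$ we have $|\zeta|^2\le1+60\eps r$ and $r\le|\zeta|+a$, so that $r\le2$.

\smallskip
\noindent{\bf Step 1. The graph.}
We compute
\begin{align*}
\tfrac12\Psi_x&=x\Big(1-\frac{2\eps(z+a)}{r^4}-\frac{30\eps}r\Big),\\
\tfrac12\Psi_z&=z+\eps\,\frac{x^2-(z+a)^2}{r^4}-30\eps\,\frac{z+a}r\ \ge\ k(z):=z-\frac\eps{(z+a)^2}-30\eps,
\end{align*}
with equality in the second line when $x=0$. Since $2\eps/a^3=1/2$, the derivative $\Psi_x$ has the sign of $x$. Moreover $k'>0$ and $k(a/8)<0<k(a/2)$. So $k$ has a unique zero $d\in(a/8,a/2)$, which depends continuously on $a$. We have $\Psi_z>0$ for $z>d$, and $\Psi_z(0,d)=0$.

Let $\om=\{(x,y):y^2+\Psi(x,d)<1\}$, and define $v\ge0$ on $\ov\om$ by
$$y^2+\Psi\big(x,d+v(x,y)\big)=1.$$
Then $v$ is continuous on $\ov\om$, smooth and positive in $\om$, and zero on $\partial\om$. On $\ov\om$,
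$$x^2+y^2\le1-d^2+120\eps\le1-\frac{a^2}{64}+30a^3<1,$$
so $\ov\om\subset B_1$.

Define $\delta$ by $1-\delta=\sqrt{1-\Psi(0,d)}$. The number $\Psi(0,d)$ is positive, is continuous in $a$, and tends to $0$ with $a$. Hence every sufficiently small $\delta>0$ arises in this way.

Put $t=1-\delta-y$. Since $\Psi(x,d)\ge\Psi(0,d)$, we have $\om\subset\{t>0\}$. On the line $x=0$,
$$(1-\delta)^2-y^2=\Psi(0,d+v)-\Psi(0,d)=O(v^2).$$
Thus $v/t\to+\infty$ as $y\uparrow1-\delta$.

\smallskip
\noindent{\bf Step 2. The mean curvature.}
Consider the compact surface $S=\{|X|^2+2\phi=1,\ z\ge d\}$, which is the graph of $d+v$. Its outer normal is $N=\xi/|\xi|$, where $\xi=X+\nabla\phi$. By \eqref{dip} and $|\zeta|\le r$,
$$\zeta\cdot\nabla\phi-\phi=\eps(\zeta\cdot\nabla P-P)+30\eps(r-\zeta\cdot\nabla r)\ge-2\eps/r.$$
Hence $|\xi|^2\ge1+2(\zeta\cdot\nabla\phi-\phi)\ge1-4\eps/r$ on $S$, and so
\begin{equation}\label{xi}
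|\xi|\ge1-4\eps/r\ge1-a^2.
\end{equation}

Let $N'$ be the projection of $N$ onto the $\zeta$-plane, and let $N_\perp$ be the component of $N'$ orthogonal to $\nabla r$. We have
$$|\xi|\,N'=\zeta+\nabla\phi=(r-30\eps)\nabla r+\eps\nabla P-(0,a),\qquad|\eps\nabla P|\le a/4\le r/4.$$
For small $a$, the first expression gives $|N'|\le3r/2$, and the second gives $N_\perp^2\le1/2$. The mean curvature $\mathcal H$ of $S$ therefore satisfies
\begin{align*}
2\mathcal H|\xi|&=2+\Delta\phi-\nabla^2\phi(N',N')
=2-\eps\nabla^2P(N',N')-30\eps\,\frac{1-N_\perp^2}r\\
&\le2+\Big(\frac92-15\Big)\frac\eps r<2-\frac{8\eps}r\le2|\xi|,
\end{align*}
by \eqref{dip} and \eqref{xi}. Thus $H_\delta:=\max_S\mathcal H^+<1$.

\smallskip
\noindent{\bf Step 3. Conclusion.}
By Steps 1 and 2, $v$ is a vertical $H_\delta$-subsolution. Proposition \ref{prop_obs} with $D=B_1$ proves the first assertion.

Now approximate $\Om_\delta$ in $\K_2$ by smooth, uniformly convex sets whose closures lie in $\Om_\delta$. By Lemma \ref{lem_closed}, only finitely many of them can carry a solution with $H=1$. This proves the second assertion.
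\end{proof}

\section{Height estimates}\label{sec_height}

In this section $H=1$, and $u$ solves \eqref{D}. Put $\mu(h)=|\{u>h\}|$, and define $\alpha\in[0,\pi/2)$ by $\tan\alpha=|\nabla u|$. By Sard's theorem, almost every $h\in(0,\max u)$ is a regular value. For such $h$, the divergence theorem and the coarea formula give
\begin{equation}\label{level}
\int_{\{u=h\}}\sin\alpha=n\mu(h),\qquad\int_{\{u=h\}}\cot\alpha=-\mu'(h).
\end{equation}

The metric in the next lemma is induced by the Hopf projection of Lawson's conjugate minimal surface in $\mathbb S^3$; see \cite{La} and \cite{GKS}. We verify the properties we need directly.

\begin{lemma}\label{lem_metric}
Let $n=2$. There is a smooth metric $g$ on $\Om$ with Gaussian curvature $4$ and area element $dx\,dy$, whose length element along the regular level curves of $u$ is $\cos\alpha\,ds$.
\end{lemma}

\begin{proof}
Let $X$ be the position vector of the graph, $N$ its upward unit normal, and $dA$ its area form. Consider the $\R^3$-valued one-form $\theta=(\theta_1,\theta_2,\theta_3)=N\times dX$. At a given point, choose principal directions $f_1,f_2$ with $f_1\times f_2=N$. Then $dN(f_i)=k_if_i$ with $k_1+k_2=2$, and
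$$d\theta(f_1,f_2)=(k_1+k_2)N=2N,\qquad\theta(f_1)\times\theta(f_2)=f_2\times(-f_1)=N.$$
It follows that $\theta_1\wedge\theta_2=N_3\,dA=dx\wedge dy$, and that
$$d\theta_1=2\theta_2\wedge\theta_3,\qquad d\theta_2=2\theta_3\wedge\theta_1,\qquad d\theta_3=2\theta_1\wedge\theta_2.$$
So $g=\theta_1^2+\theta_2^2$ is a metric with the stated area element. With $\varpi=-2\theta_3$, the last three equations read
$$d\theta_1=\varpi\wedge\theta_2,\qquad d\theta_2=-\varpi\wedge\theta_1,\qquad d\varpi=-4\,\theta_1\wedge\theta_2.$$
These are the structure equations of a metric of curvature $4$. Finally, if $T$ is a horizontal unit tangent vector, then the horizontal part of $N\times T$ has length $N_3=\cos\alpha$.
\end{proof}

We recall Bol's inequality \cite{Bo}, \cite[Section 2.2]{BZ}. If a smooth compact Riemannian disc has Gaussian curvature at most $\kappa$, area $m$ and boundary length $\ell$, then $\ell^2\ge m(4\pi-\kappa m)$.

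\begin{proof}[Proof of Theorem \ref{th_height}]
By scaling we assume that $H=1$. Let $h\in(0,\max u)$ be a regular value, and write $\mu=\mu(h)\in(0,\pi)$.

The set $\{u\ge h\}$ is compact with smooth boundary. Any Jordan curve in this set encloses a region contained in $\Om$, and $u\ge h$ in that region by (a). Hence the components of $\{u\ge h\}$ are closed discs. Let $m_i$ be their areas and $\ell_i$ their boundary lengths in the metric $g$. By Lemma \ref{lem_metric} and Bol's inequality,
\begin{equation}\label{bol}
\Big(\int_{\{u=h\}}\cos\alpha\Big)^2\ge\sum_i\ell_i^2\ge\sum_i4m_i(\pi-m_i)\ge4\mu(\pi-\mu).
\end{equation}

The function $J(q)=q\sqrt{1+q^2}$ is increasing and convex on $[0,\infty)$, and $J(\cot\alpha)\sin\alpha=\cot\alpha$. We apply Jensen's inequality with the probability measure $\sin\alpha\,ds/(2\mu)$. Together with \eqref{level} and \eqref{bol}, it gives
$$-\mu'(h)\ge2\mu\,J\Big(\frac1{2\mu}\int_{\{u=h\}}\cos\alpha\Big)\ge2\mu\,J\Big(\sqrt{\frac{\pi-\mu}\mu}\Big)=2\sqrt{\pi(\pi-\mu)}.$$
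Therefore the nondecreasing function $\sqrt{1-\mu(h)/\pi}$ has derivative at least $1$ almost everywhere. Its values at $h=0$ and $h=\max u$ are $\sqrt{1-|\Om|/\pi}$ and $1$, and the theorem follows.
\end{proof}

In higher dimension we use the classical symmetrisation argument of \cite{Ta}.

\begin{lemma}\label{lem_talenti}
Let $n\ge2$ and $R(\Om)\le3/5$. Then $\max u\le1-\sqrt{1-R(\Om)^2}$.
\end{lemma}

\begin{proof}
The decreasing function $f(s)=\sqrt{1-s^2}/s$ is convex on $(0,\sqrt{2/3}]$ and concave on $[\sqrt{2/3},1]$. If $0<s_0\le3/5$, then
$$f(s_0)+f'(s_0)(1-s_0)=\frac{(1-s_0)(s_0^2+s_0-1)}{s_0^2\sqrt{1-s_0^2}}<0=f(1).$$
So the tangent line at $s_0$ lies below the graph of $f$ on all of $(0,1]$.

Write $\mu(h)=\beta_nr(h)^n$. For a regular value $h$, let $S$ be the area of $\{u=h\}$, so that $S\ge n\beta_nr^{n-1}$. By \eqref{level}, the mean value of $\sin\alpha$ on this level set is $s_0=n\mu/S\le r\le3/5$. Hence
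$$-\mu'(h)=\int_{\{u=h\}}f(\sin\alpha)\ge Sf(s_0)\ge n\beta_nr^{n-1}f(r).$$
This says that $\big(\sqrt{1-r^2}\big)'\ge1$, and we conclude as before.
\end{proof}

\section{Gradient blow-up and critical sets}\label{sec_crit}

We show that a large gradient forces a lower bound on the maxima of $u$ over parallel hyperplanes. Unlike the gradient itself, this bound passes to uniform limits. Such maxima are used for the torsion function in \cite[Section 5]{BBN}. The barriers are pieces of cylinders, as in \cite{LM}.

For $K>0$, put $\ell_K=K/(n\sqrt{1+K^2})$ and
$$\psi_K(\tau)=\sqrt{n^{-2}-(\ell_K-\tau)^2}-\sqrt{n^{-2}-\ell_K^2},\qquad0\le\tau\le\ell_K.$$
Then $0\le\psi_K(\tau)\le K\tau$, and $\M(\psi_K\circ t)=-n$ for any depth function $t$. As $K\to\infty$, we have $\ell_K\to1/n$ and
$$\psi_K(\tau)\to\psi(\tau):=\sqrt{2\tau/n-\tau^2}.$$

\begin{lemma}\label{lem_slice}
Let $\Om\in\K_n$ and $K\ge2n$. Suppose that $u$ solves \eqref{D} with $H=1$, and that $\|\nabla u\|_\infty>K$. Then there is a depth function $t$ with $\inf_\Om t=0$ such that
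$$\max_{\{t=\tau\}}u>\psi_K(\tau)\qquad\text{for all }\tau\in[1/K,\ell_K].$$
\end{lemma}

\begin{proof}
Suppose first that $u\le Kt$ in $\Om$ for every depth function with $\inf_\Om t=0$. By convexity, $u\le K\dist(\cdot,\partial\Om)$. Then (a) gives $u(\cdot+e)\le u+K|e|$ in $\Om\cap(\Om-e)$ for all $e\in\R^n$. This contradicts $\|\nabla u\|_\infty>K$.

Hence there are such a function $t$ and a point $p\in\Om$ with $u(p)>Kt(p)$. Since $u\le1$, we have $t(p)<1/K$. If the conclusion failed for some $\tau$, then (a) would give $u\le\psi_K\circ t\le Kt$ in $\Om\cap\{t<\tau\}$. This is false at $p$.
\end{proof}

\begin{proposition}\label{prop_blow}
Let $\Om_j\in\K_n$ have uniformly bounded volumes, and let $u_j$ solve \eqref{D} on $\Om_j$ with $H=1$. Assume that $\|\nabla u_j\|_\infty\to+\infty$, infinite values being allowed. Then, up to a subsequence and rigid motions, $\Om_j$ converges in $\K_n$ to a critical set $\Om\subset\{x_n>0\}$. The solution $u$ on $\Om$ satisfies
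\begin{equation}\label{vert}
\sup_\Om\frac u{x_n}=+\infty,\qquad\max u>\frac1n.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem_slice} to $u_j$, with numbers $K_j\to\infty$. After a rigid motion, the depth function is $x_n$ and $0\in\partial\Om_j$.

For large $j$ we have $\max u_j\ge1/(2n)$. Since $u_j^2$ is $2$-Lipschitz, $\Om_j$ contains a ball of radius $1/(8n^2)$. By convexity and the bound on the volumes, the diameters are uniformly bounded. Blaschke's selection theorem and Lemma \ref{lem_closed} give a limit $\Om\in\K_n$, contained in $\{x_n>0\}$, and a solution $u$ on $\Om$. By uniform convergence,
\begin{equation}\label{profile}
\max_{\{x_n=\tau\}}u\ge\psi(\tau),\qquad0<\tau<1/n.
\end{equation}
So $u/x_n$ is unbounded. As $\dist(x,\partial\Om)\le x_n$ in $\Om$, the gradient of $u$ is unbounded too, and $\Om$ is critical.

Suppose that $\max u\le1/n=\psi(1/n)$. Then (a) gives $u\le\psi(x_n)$ in the convex set $\Om\cap\{x_n<1/n\}$. By \eqref{profile}, equality holds at an interior point, and hence everywhere in this set. This is impossible, because $u$ vanishes at the points of $\partial\Om$ with $0<x_n<1/n$.
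\end{proof}

\begin{corollary}\label{cor_crit}
If $\Om\in\K_n$ carries no solution of \eqref{D} with $H=1$, then there is a critical set $\Om'$ with $G(\Om')\le G(\Om)$.
\end{corollary}

\begin{proof}
Choose smooth sets $\Om_j\to\Om$ in $\K_n$. By Lemma \ref{lem_closed}, for large $j$ there is no solution on $\Om_j$ with $H=1$. By (b), there is a solution on $\Om_j$ with some $H_j\in(0,1]$ whose gradient exceeds $j$ at some point. We rescale these solutions and apply Proposition \ref{prop_blow} to the sets $H_j\Om_j$.
\end{proof}

\begin{corollary}\label{cor_lower}
Every critical set $\Om\subset\R^n$ satisfies $R(\Om)>\gamma_n$.
\end{corollary}

\begin{proof}
Proposition \ref{prop_blow}, applied to the constant sequence, shows that $\max u>1/n$. Suppose that $R(\Om)\le\gamma_n$. We use Theorem \ref{th_height} if $n=2$, and Lemma \ref{lem_talenti} if $n\ge3$. Since $\gamma_n\le\sqrt{2n-1}/n$, we obtain
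$$\max u\le1-\sqrt{1-\frac{2n-1}{n^2}}=\frac1n,$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_exist}]
We may assume that $H=1$, so that $R(\Om)\le\sqrt3/2=\gamma_2$. By Corollary \ref{cor_lower}, no critical set has area at most $|\Om|$. Corollary \ref{cor_crit} with $G=R$ shows that a solution exists. It is Lipschitz, since $\Om$ is not critical.
\end{proof}

\section{Proof of Theorem \ref{th_opt}}\label{sec_opt}

The upper bounds use an explicit family of critical sets, which we describe first.

\smallskip
\noindent{\bf Caps of nodoids.}
Nodoids are familiar barriers in existence proofs; see for instance \cite{Lo2}. Here we cut a nodoid by a hyperplane parallel to its axis, at the height where the resulting cap first has a vertical tangent plane.

Fix $b>1$, and define $a\in(0,b)$ by $a^n=b^{n-1}(b-1)$. The function
$$s(\rho)=\rho-a^n\rho^{1-n}$$
has positive derivative, and maps $[a,b]$ onto $[0,1]$. Put
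$$Y(\rho)=\int_\rho^b\frac{s(r)}{\sqrt{1-s(r)^2}}\,dr.$$
Then $Y$ is concave and decreasing, and $Y'(a)=0$.

Write the points of $\R^{n+1}$ as $(x,y,z)\in\R^{n-1}\times\R\times\R$, and let $\rho=\sqrt{|x|^2+z^2}$. The hypersurface $\{|y|=Y(\rho),\ a<\rho\le b\}$ is smooth, and its outer unit normal has radial component $s$. Its principal curvatures are $s'$ and, with multiplicity $n-1$, $s/\rho$. Their sum is $n$. Its part in $\{z>a\}$ is the graph of $a+v$, where
$$v(x,y)=\sqrt{Y^{-1}(|y|)^2-|x|^2}-a$$
is defined on the convex set
$$\om_b=\Big\{(x,y):\ |x|^2<b^2-a^2,\ |y|<Y\big(\sqrt{|x|^2+a^2}\big)\Big\}.$$
Thus $v$ solves \eqref{D} on $\om_b$ with $H=1$. Since $Y'(a)=0$, the derivative $\partial_yv(0,y)$ is unbounded as $y\uparrow Y(a)$. So $\om_b$ is critical.

The ratio $s(\rho)/\rho$ is increasing, and hence $s(\rho)\le\rho/b$. This gives $Y(\rho)\le\sqrt{b^2-\rho^2}$. Consequently $\om_b$ lies in the ball of radius $\sqrt{b^2-a^2}$ about the origin, and
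\begin{equation}\label{rad}
G(\om_b)^2\le b^2\Big(1-\Big(1-\frac1b\Big)^{2/n}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th_opt}]
We begin with the second assertion.

\medskip
\noindent\underline{Proof of 2.}
Let $c$ be the infimum of $G$ over the critical sets. It is finite, as the sets $\om_b$ show. Corollary \ref{cor_crit} gives $c\le c_G$.

Applying Proposition \ref{prop_blow} to a minimising sequence, we find a critical set $\Om^*\subset\{x_n>0\}$ with $G(\Om^*)=c$. By \eqref{vert}, its solution is a vertical $1$-subsolution. Let $\eps>0$. By Proposition \ref{prop_obs}, there is no solution with $H=1+\eps$ on $(\Om^*+B_\eps)\cap\{x_n>0\}$. After scaling, this gives
$$c_G\le(1+\eps)\,G(\Om^*+B_\eps).$$
Letting $\eps\to0$, we obtain $c_G\le c$.

\medskip
\noindent\underline{Proof of 1.}
If $HG(\Om)<c_G$, a solution exists by scaling and the definition of $c_G$. It is Lipschitz because, by item 2, $H\Om$ is not critical. If $HG(\Om)=c_G$, we take $H_j\uparrow H$ and use Lemma \ref{lem_closed}.

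\medskip
\noindent\underline{Proof of 3.}
By Corollary \ref{cor_lower}, $c_G=G(\Om^*)\ge R(\Om^*)>\gamma_n$.

If $n=2$, then $c_G<1$ by Theorem \ref{th_cut}. If $n\ge3$, we use item 2 and \eqref{rad} with $b=9/8$. Since $9^{-2/n}\ge9^{-2/3}>2/9$,
$$c_G^2<\frac{81}{64}\cdot\frac79=\frac{63}{64}.$$
For any $n\ge2$, the choice $b=7/5$ and the inequality $1-e^{-x}\le x$ give
$$c_G^2\le\frac{49}{25}\cdot\frac2n\log\frac72<\frac5n.$$

\medskip
\noindent\underline{Proof of 4.}
The lower bound is contained in item 3. For the upper bound we take $b=(1+\sqrt3)/2$, so that $a^2=1/2$. We use $s$ as the variable of integration, and put
$$\lambda=\rho/s\ge b,\qquad q=\lambda^2-\lambda.$$
From $\rho^2-a^2=\rho s$ we get $q=1/(2s^2)$ and $d\rho/ds=\lambda/(2\lambda-1)$. Therefore
$$|\om_b|=4\int_a^b\sqrt{\rho^2-a^2}\,|Y'(\rho)|\,d\rho=\pi\int_0^1\frac{\lambda^{3/2}}{2\lambda-1}\,dm,\qquad dm=\frac4\pi\frac{s^2\,ds}{\sqrt{1-s^2}}.$$
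Here $m$ is a probability measure, and $\int q\,dm=1$.

Consider the polynomial
$$p(\lambda)=(33+2q)(2\lambda-1)^2-40\lambda^3=8\lambda^4-56\lambda^3+142\lambda^2-134\lambda+33.$$
We have $p(b)=52-30\sqrt3>0$, and
$$p'(1+w)=14+w\,(32w^2-72w+44)>0\qquad\text{for }w\ge0.$$
So $p>0$ on $[b,\infty)$. By the Cauchy--Schwarz inequality,
$$\Big(\frac{|\om_b|}\pi\Big)^2\le\int_0^1\frac{\lambda^3}{(2\lambda-1)^2}\,dm<\int_0^1\frac{33+2q}{40}\,dm=\frac78.$$
Since $c_G^2\le|\om_b|/\pi$ by item 2, the proof is complete.
\end{proof}

\section{Further remarks and open problems}\label{sec_rem}

\noindent{\bf The circumradius.}
In this case the search for an optimal set reduces to a one-parameter family. The argument is the one given for the torsion function in \cite[Section 7]{BBN}.

\begin{proposition}
If $G$ is the circumradius, then the minimum in Theorem \ref{th_opt} is attained by the intersection of a ball of radius $c_G$ with a half-space which does not contain that ball.
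\end{proposition}

\begin{proof}
Let $\Om^*\subset\{x_n>0\}$ be the minimiser found in Section \ref{sec_opt}, with solution $u^*$. Let $B\supset\Om^*$ be a ball of radius $c_G$, and put $\Om=B\cap\{x_n>0\}$. Then $G(\Om)=c_G$, so $\Om$ carries a solution $u$ with $H=1$. By (a), $u\ge u^*$. Hence $u/x_n$ is unbounded and $\Om$ is critical. The ball $B$ itself is not critical, because $c_G<1$.
\end{proof}

\smallskip
\noindent{\bf Parametric solutions.}
Hildebrandt \cite{Hi} proved that a rectifiable Jordan curve in the unit ball of $\R^3$ bounds a parametric disc of mean curvature $1$. Theorem \ref{th_cut} shows that there may be no graph among these discs, even if the curve is planar, smooth and uniformly convex.

\smallskip
\noindent{\bf Open problems.}
The values of $c_G$ remain unknown, as does the existence of a limit of $\sqrt n\,c_G$ as $n\to\infty$. For volume, perimeter and diameter, we do not know whether the optimal critical set is unique up to rigid motions. Nor do we know whether its boundary must contain a flat part, as it does in the corresponding problem for the torsion function \cite{BBN}.

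\end{document}
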